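# Global convergence of learning in supermodular games: exponential weights, replicator dynamics and fictitious play

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every nondegenerate finite supermodular game, exponential learning with Brownian payoff noise converges almost surely to a strict Nash equilibrium, from every initial state and at every noise level. The same method gives convergence of the replicator dynamics, and of two-player continuous-time fictitious play, from almost every initial state. Diminishing returns are not assumed. We also answer negatively the long-standing question whether fictitious play always converges in supermodular games, and show that arbitrarily small payoff noise restores convergence. Finally, we prove global almost sure convergence in ordinal potential games, and answer a question of Mertikopoulos and Moustakas on recurrence.

## 1. Introduction

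### 1.1 Setting

Player $i\in\{1,\dots,N\}$ has actions $A_i=\{0,\dots,m_i\}$, with $m_i\ge1$, and payoff $u_i$. Put $A=\prod_iA_i$, $d=\sum_i m_i$ and $v_{i\alpha}(x)=u_i(\alpha,x_{-i})$.

A *comparison* is a triple $e=(i,\beta,\gamma)$ with $\beta>\gamma$ in $A_i$. For any vector $U=(U_{i\alpha})$, write $U_e=U_{i\beta}-U_{i\gamma}$. Set
$$D_e(a)=u_i(\beta,a_{-i})-u_i(\gamma,a_{-i}),$$
extended linearly to distributions on $A$.

The game is *nondegenerate* if there are constants with $0<\kappa\le|D_e(a)|\le M$ for all $e$ and all $a\in A$. This generic condition makes every pure equilibrium strict. The game is *supermodular* if every $D_e$ is nondecreasing in the coordinatewise order on $A$.

*Exponential learning* is the process
$$dU=v(X)\,dt+\sigma\,dW,\qquad X_{i\alpha}(t)=\frac{e^{\eta_i(t)U_{i\alpha}(t)}}{\sum_\beta e^{\eta_i(t)U_{i\beta}(t)}}.\tag{1}$$
Here $W$ is a standard Brownian motion and $\eta_i(t)=\eta_i(1+t)^{-b}$, with $\eta_i>0$ and $0\le b<1$. For $b=0$ this is the model of Mertikopoulos and Moustakas [18]. For $b=0$ and $\sigma=0$ it is the multi-population replicator dynamics.

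The discrete-time version, driven by realized actions, is
$$U(n+1)=U(n)+v(a(n))+\sigma\,(W(n+1)-W(n)).\tag{2}$$
Under *Hedge*, the actions $a_i(n)$ are drawn independently from the distributions $X_i(n)$ in (1). Under *noisy fictitious play*, $a_i(n)$ maximizes $U_{i\alpha}(n)$, with a fixed priority order for ties.

Classical two-player fictitious play is the latter rule with $\sigma=0$ and initial scores given by prior weights on the opponent's actions. Its continuous-time form is the *best-response dynamics* $\dot x\in BR(x)-x$.

### 1.2 Previous results

**Noisy exponential learning.** Mertikopoulos and Moustakas [18] proved that dominated strategies vanish and that strict equilibria are locally stable. They obtained global convergence for dominance-solvable games. Bravo and Mertikopoulos [8] extended these results to other regularizers. Cauvin, Legacci and Mertikopoulos [9] showed that the only possible limits are pure equilibria, and characterized the stable faces. Without noise, the attractors in weakly acyclic games are described in [1]. These results do not show that typical trajectories converge when there are several equilibria.

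**Supermodular games.** Milgrom and Roberts [19] showed that adaptive learning is eventually confined between the extreme equilibria. This gives convergence when the equilibrium is unique.

Fictitious play is known to converge under diminishing returns (Krishna [17], Berger [6]) and in $3\times3$ games (Hahn [13]). A restricted class of continuous-time solutions converges in $3\times m$ and $4\times4$ games (Berger [5]). Hahn announced a general proof in 2008, but Berger [7] showed that it is flawed and that the question remained open.

Hofbauer and Sandholm [16] and Benaïm and Faure [2] treat stochastic fictitious play with fixed smoothing, the analogue of $b=1$. There the limits are perturbed equilibria rather than Nash equilibria.

**Potential games.** Almost sure convergence is known for vanishing step sizes [14]. For Hedge with constant rates and realized actions, D'Andrea, Gensbittel and Renault [10] prove it for strong coordination games, and describe convergence as essentially an open problem.

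### 1.3 New results

**Theorem 1.** *Let the game be nondegenerate and supermodular, and let $\sigma$ be constant.*

*(a) Suppose the range of $\sigma$ contains a vector $w$ with $w_e>0$ for all $e$. Then for every $U(0)$, the process $X(t)$ in (1) converges almost surely to a strict Nash equilibrium. Under Hedge or noisy fictitious play, almost surely a single strict equilibrium is played in all but finitely many rounds.*

*(b) If $\sigma=0$, then $X(t)$ in (1) converges to a strict equilibrium for Lebesgue-almost every $U(0)$. In particular, so does the replicator dynamics from almost every initial profile.*

The hypothesis in (a) holds for every invertible $\sigma$, however small or large. The theorem includes the standard no-regret tuning $b=1/2$. Nondegeneracy cannot simply be dropped, since the scores of an indifferent player perform a Brownian motion.

**Theorem 2.** *(a) In a nondegenerate two-player supermodular game, outside a closed Lebesgue-null set of initial states, every solution of the best-response dynamics converges to a strict equilibrium.*

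*(b) There is a nondegenerate, strictly supermodular $4\times4$ game with a fictitious play sequence that never meets a tie and whose beliefs have no Nash equilibrium among their limit points. This happens for an open set of priors. The exceptional set in (a) then contains a solution that stays away from all Nash equilibria.*

Call a game *acyclic* if it has no cycle of strictly profitable unilateral deviations. All ordinal potential games, and hence all congestion games, are acyclic.

**Theorem 3.** *Let the game be nondegenerate and acyclic, and let $b=0$. From every initial state, $X$ converges almost surely to a strict equilibrium in each of the following models:*

*(a) model (1), with any progressively measurable $\sigma$ such that $\sigma\sigma^{\mathsf T}$ is bounded and uniformly positive definite;*

*(b) Hedge with $\sigma=0$.*

Section 7 of [18] asks whether $X$ is recurrent when the game has only mixed equilibria.

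**Theorem 4.** *In (1), let $b=0$ and let $\sigma$ be constant and invertible. If $d\ge3$, then $X(t)$ approaches the boundary of the strategy space almost surely, whatever the game. In a game without pure equilibria, $X$ is recurrent if and only if the game is $2\times2$.*

We do not obtain Theorem 1 for state-dependent noise, and we give no bound on the time to convergence.

### 1.4 Method

The overall plan is Hirsch's [15]: show that ordered trajectories separate, then count exceptional trajectories along a line. His theory does not apply directly. The scores are unbounded and noisy, the choice rule is discontinuous at large scales, and we assume no irreducibility.

Instead, we compare the higher trajectory at time $t$ with the lower one at time $\lambda t$. We first order them for $\lambda$ near $1$. We then extend the order to all $\lambda$, in the spirit of the sliding method [4]. A trajectory that never settles must keep changing actions, and at most $d$ such trajectories fit above one another.

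## 2. Separation of ordered paths

This section is deterministic. The game is nondegenerate and supermodular, and $p\in(0,1)$ is fixed.

Consider measurable scores $U(t)$ and distributions $\mu(t)$ on $A$, for $t\ge0$. Define
$$f_e(t)=D_e(\mu(t)),\qquad \xi_e(t)=U_e(t)-\int_0^tf_e(s)\,ds,$$
$$S(t)=\{a\in A:\ U_{ia_i}(t)\ge\max_\alpha U_{i\alpha}(t)-t^p\ \text{ for all }i\}.$$
Call $\pi=(U,\mu)$ a *path* if every $\xi_e$ is locally bounded and $o(t)$, and $\mu(t)(S(t))\to1$. The path is *absorbed* if there is a strict equilibrium $a$ with $S(t)=\{a\}$ for all large $t$.

Given two paths $\pi$ and $\pi^+$, say that $e$ is *contested at $(t,s)$* if
$$U_e^+(t)\le t^p\quad\text{and}\quad U_e(s)\ge-s^p.$$
If $a^+\in S^+(t)$, $a\in S(s)$ and $a_i^+<a_i$, then $(i,a_i,a_i^+)$ is contested at $(t,s)$. Hence:

**(O)** If nothing is contested at $(t,s)$, then $a^+\ge a$ for all $a^+\in S^+(t)$ and $a\in S(s)$.

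Put $\Delta_e(t,\lambda)=U^+_e(t)-U_e(\lambda t)/\lambda$ and $c_0=\kappa^2/(5M)$. Write $\pi\ll\pi^+$ if

**(H0)** $f_e^+\ge f_e$ at all times, for all $e$,

and if there is $\varepsilon>0$ such that the following hold for all large $t$ and all $\lambda\in[\frac12,2]$.

**(H1)** If $e$ is contested at $(t,\lambda t)$, then $\xi_e^+(t)-\xi_e(\lambda t)/\lambda\ge4\varepsilon-|\lambda-1|t^p$.

**(H2)** Let $y\in[0,1]$. Suppose that $\Delta_e(t,\lambda)\ge\varepsilon+(|\lambda-1|+y)t^p$ for every $e$ contested at $(t,\lambda t)$. Then for every $e$,
$$f_e^+(t)+t^{-2}\ \ge\ f_e(\lambda t)+c_0\,y\,\mathbf 1\{|f_e(\lambda t)|\le\kappa/2\}.$$

Condition (H1) gives $\pi^+$ a head start. Condition (H2) says that higher scores produce higher actions.

**Lemma 5.** *If $\pi\ll\pi^+$, there is $r>0$ such that, for all large $t$ and all $\lambda$ with $|\log\lambda|\le r$, nothing is contested at $(t,\lambda t)$.*

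*Proof.* Fix $p<q<q'<1$. Choose $T\ge\max(1,1/\varepsilon)$ so that (H1), (H2) and $4t^p\le t^q$ hold for $t\ge T$. For $0<r\le1/4$, put
$$\rho(t)=r(1+t^{q'-1}).$$
This function is decreasing. For $t\ge T$, the bound $|\log\lambda|\le\rho(t)$ implies $\lambda\in[\frac12,2]$ and $|\lambda-1|\le4r$.

We claim that, for small $r$,
$$\Delta_e(t,\lambda)\ge\varepsilon+2rt^q\tag{3}$$
whenever $t\ge T$, $|\log\lambda|\le\rho(t)$ and $e$ is contested at $(t,\lambda t)$. A contested $e$ has $\Delta_e\le3t^p$, so the claim proves the lemma.

Suppose the claim fails for arbitrarily small $r$. Let $t_*$ be the infimum of the failure times. Choose a failure $(t,\lambda,e)$ with $t-t_*\le\varepsilon/(4M)$. Put
$$\varphi(s)=f_e(\lambda s),\qquad\psi(s)=f_e^+(s)+s^{-2}.$$
For $T\le s<t_*$ and $|\log\lambda'|\le\rho(s)$, (3) and (H2) give
$$\psi(s)\ge f_e(\lambda's)+c_0\min(1,rs^{q-p})\,\mathbf 1\{|f_e(\lambda's)|\le\kappa/2\}.\tag{4}$$
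In particular, $I=\int_T^{t_*}(\psi-\varphi)$ has a nonnegative integrand.

*Upper bound on $I$.* By (H0), $\int_0^T(f_e^+-\varphi)\ge-\varepsilon/2$ for small $r$. Therefore
$$\int_0^t(f_e^+-\varphi)\ge I-2\varepsilon.\tag{5}$$
Together with (H1), this gives $\Delta_e(t,\lambda)\ge2\varepsilon-rt^q+I$. Since (3) fails,
$$\varepsilon+I<3rt^q.\tag{6}$$
Thus $t\to\infty$ as $r\to0$. All asymptotics below refer to this limit.

*Lower bound on $I$.* Since $e$ is contested, $\int_0^tf_e^+\le o(t)$ and $\int_0^t\varphi\ge-o(t)$. By (5), $\int_0^t\varphi=o(t)$.

Let $\delta=\kappa/(100M)$ and $J=[\delta t,(1-\delta)t]$. For small $r$ we have $J\subset[T,t_*)$, and the mean of $\varphi$ on $J$ has absolute value at most $\kappa/20$.

*Case 1: $|\varphi|\le\kappa/2$ on at least half of $J$.* Then (4) gives
$$I\ge\tfrac12c_0|J|\min(1,r(\delta t)^{q-p}).$$

*Case 2: $|\varphi|>\kappa/2$ on at least half of $J$.* Then the positive and negative parts of $\varphi$ both have mean at least $\kappa/10$ on $J$. So for each $\ell\in(0,\kappa/10)$, the set $P=\{s\in J:\varphi(s)>\ell\}$ is nonempty, and $|J\setminus P|\ge\kappa|J|/(10M)$.

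Put $\omega=\delta((1-\delta)^{q'-1}-1)\,rt^{q'}$. If $s,s'\in J$ and $|s-s'|\le\omega$, then
$$|\log(s'/s)|\le\omega/(\delta t)\le\rho(s)-\rho(t).$$
Taking $\lambda'=\lambda s'/s$ in (4) gives $\psi(s)\ge\varphi(s')$.

Hence $\psi>\ell\ge\varphi$ at every point of $J\setminus P$ at distance less than $\omega$ from $P$. These points either fill $J\setminus P$ or include an interval of length $\omega$. Integrating over $\ell$ gives
$$I\ge\frac{\kappa}{10}\min\Big(\omega,\frac{\kappa|J|}{10M}\Big).$$

In both cases $I/(rt^q)\to\infty$, which contradicts (6). ∎

**Lemma 6.** *If $\pi\ll\pi^+$, then for every $L>1$, all large $t$ and all $s\in[t/L,Lt]$, nothing is contested at $(t,s)$.*

*Proof.* Let $\Lambda$ be the supremum of the $L$ for which the conclusion holds. By Lemma 5, $\Lambda>1$. Suppose $\Lambda<\infty$. Then some fixed $e_0$ is contested at pairs $(t_n,s_n)$ with $t_n\to\infty$ and $s_n/t_n\to\lambda\in\{\Lambda,1/\Lambda\}$.

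By the Arzelà–Ascoli theorem, we may assume that for every $e$,
$$U_e^+(t_nx)/t_n\to g_e^+(x),\qquad U_e(s_nx)/s_n\to g_e(x),$$
locally uniformly on $[0,\infty)$. The limits are Lipschitz and vanish at $0$. Define
$$P_e^n=\{x>0:\ D_e(a)>0\text{ for some }a\in S(s_nx)\},$$
$$Q_e^n=\{x>0:\ D_e(a)<0\text{ for some }a\in S^+(t_nx)\}.$$
Pass to a subsequence along which the distance functions to these sets, truncated at $1$, converge locally uniformly. Let $P_e$ and $Q_e$ be the zero sets of the limits in $(0,\infty)$. They are relatively closed. We record three facts.

**(F1)** *The function $g_e^+-g_e$ is nondecreasing.*

For $\lambda'\in(1/\Lambda,\Lambda)$, (O) and supermodularity give $f_e^+(t)\ge f_e(\lambda't)-o(1)$. Integrating and passing to the limit shows that $g_e^+(x)-(\lambda/\lambda')g_e(\lambda'x/\lambda)$ is nondecreasing. Let $\lambda'\to\lambda$.

**(F2)** *Almost everywhere, $g_e'\le-\kappa$ off $P_e$ and $(g_e^+)'\ge\kappa$ off $Q_e$.*

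This follows from nondegeneracy and the concentration of $\mu$ on $S$ and of $\mu^+$ on $S^+$.

**(F3)** *If $x\in P_e$ and $y\in Q_e$, then $\lambda x/y\notin(1/\Lambda,\Lambda)$, and $g_{e'}^+(y)\le0\le g_{e'}(x)$ for some $e'$.*

There are $x_n\to x$, $y_n\to y$, and profiles $a\in S(s_nx_n)$, $a^+\in S^+(t_ny_n)$ with $D_e(a^+)<0<D_e(a)$. By supermodularity, $a^+\not\ge a$. By (O), some $e'$ is contested at $(t_ny_n,s_nx_n)$ for infinitely many $n$. Both assertions follow.

Call $(e,z)$ a *contact* if $z>0$ and $g_e^+(z)\le0\le g_e(z)$. Then $(e_0,1)$ is a contact.

*Every contact has an earlier contact.* Let $(e,z)$ be a contact. By (F1), $g_e^+=g_e$ on $[0,z]$, and both vanish at $z$. By (F2), $P_e$ and $Q_e$ cover $(0,z)$, and each meets it. Since $(0,z)$ is connected, there is $x\in P_e\cap Q_e\cap(0,z)$. By (F3), $(e',x)$ is a contact for some $e'$.

*Each $e$ has at most one contact.* Suppose $e$ has contacts at $z_1<z_2$. As above, there is $x\in P_e\cap Q_e\cap(0,z_1)$, and $P_e\cup Q_e\supset(0,z_2)$.

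Suppose $\lambda=\Lambda$. By (F3), $(x',\Lambda^2x')$ misses $Q_e$ whenever $x'\in P_e$. The part of that interval below $z_2$ therefore lies in $P_e$. Iterating from $x$ shows that $(x,z_2)$ misses $Q_e$. If $\lambda=1/\Lambda$, the same argument with the two sets exchanged shows that $(x,z_2)$ misses $P_e$.

In either case, (F2) makes $g_e=g_e^+$ strictly monotone on $[x,z_2]$. But this function vanishes at both $z_1$ and $z_2$, which is impossible.

The set of contacts is thus nonempty and finite, yet has no earliest element. This is a contradiction. ∎

**Lemma 7.** *Let $K=4M/\kappa$. If a path is not absorbed, then for all large $t$ the set $\bigcup_{s\in[t,Kt]}S(s)$ contains at least two profiles.*

*Proof.* Suppose that $S\equiv\{a\}$ on $[t,Kt]$ for arbitrarily large $t$. For $\beta\ne a_i$, put $L=U_{ia_i}-U_{i\beta}$ and $\gamma=u_i(a)-u_i(\beta,a_{-i})$.

If $s\ge Kt$ and $S\equiv\{a\}$ on $[t,s-1)$, then
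$$|L(s)-\gamma s|\le2Mt+o(s)\le\tfrac34\kappa s,$$
provided $t$ is large. Taking $s=Kt$ excludes $\gamma<0$, so $a$ is a strict equilibrium.

For every such $s$, the estimate now gives $L(s)\ge\kappa s/4>s^p$, and hence $S(s)=\{a\}$. Advancing in steps of length less than one shows that the path is absorbed. ∎

**Proposition 8.** *If $\pi_0\ll\pi_1\ll\dots\ll\pi_d$, then at least one of these paths is absorbed.*

*Proof.* Suppose not, and take $t$ large. Let $\underline a^k$ and $\overline a^k$ be the coordinatewise minimum and maximum of the set in Lemma 7 for $\pi_k$.

Lemma 7 gives $\underline a^k\ne\overline a^k$. Lemma 6 and (O) give $\overline a^k\le\underline a^{k+1}$. The coordinate sum of $\overline a^d$ is therefore at least $d+1$, which is impossible. ∎

## 3. Proofs of Theorem 1 and Theorem 2(a)

Fix $p$ and $\theta$ with $\max(b,2/3)<p<1$ and $p/2<\theta<1/2$.

Extend discrete-time processes to be constant on each interval $[n,n+1)$. For the logit rule in (1), let $\mu$ be the product of the $X_i$. For noisy fictitious play, let $\mu$ be the point mass at the profile played. In all cases
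$$1-\mu(t)(S(t))\le C\exp(-t^{p-b}/C).\tag{7}$$
Here and below, $C$ denotes a constant independent of $t$ and $\lambda$.

### 3.1 Condition (H2)

We show that (H2) holds for every $\varepsilon>0$.

*Exact maximizers.* Suppose $\mu$ and $\mu^+$ are supported on score maximizers. If $a^+\in\operatorname{supp}\mu^+(t)$, $a\in\operatorname{supp}\mu(\lambda t)$ and $a_i^+<a_i$, then $e=(i,a_i,a_i^+)$ is contested and $\Delta_e\le0$.

The premise of (H2) excludes this. So for every $e$, we have $f_e^+(t)\ge\max D_e(a)$, where the maximum is over $\operatorname{supp}\mu(\lambda t)$. If $|f_e(\lambda t)|\le\kappa/2$, this maximum is at least $\kappa$. Since $c_0\le\kappa/2$, (H2) follows.

*Logit choice.* Let $G_{i\alpha}$ be independent standard Gumbel variables, and put $s=\lambda t$. Define
$$a_i^+=\arg\max_\alpha\{\eta_i(t)U^+_{i\alpha}(t)+G_{i\alpha}\},\qquad
\tilde a_i=\arg\max_\alpha\{\eta_i(s)U_{i\alpha}(s)+y\alpha+G_{i\alpha}\}.$$
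Then $a^+$ has law $\mu^+(t)$. The law of $\tilde a$ is the product measure proportional to $e^{y|a|}\mu(s)(a)$, where $|a|=\sum_ia_i$.

With probability $1-O(t^{-3})$, all $|G_{i\alpha}|\le3\log t$. On this event, suppose $a_i^+<\tilde a_i$ and let $e=(i,\tilde a_i,a_i^+)$. Then
$$U_e^+(t)\le-\frac{G_e}{\eta_i(t)},\qquad U_e(s)\ge-\frac{G_e+ym_i}{\eta_i(s)}.$$
For large $t$, it follows that $e$ is contested and
$$\Delta_e(t,\lambda)\le C(|\lambda-1|+1/t)\,t^b\log t+Cyt^b<\varepsilon+(|\lambda-1|+y)t^p.$$
This contradicts the premise of (H2). So $a^+\ge\tilde a$ on this event. For every $e$ we obtain
$$f_e^+(t)+t^{-2}\ge F(y),\qquad\text{where }F(y)=\mathbb E D_e(\tilde a).$$

Both $D_e(a)$ and $2M|a|-D_e(a)$ are nondecreasing in $a$. By Harris's inequality, they are nonnegatively correlated under any product measure. Therefore
$$F'(y)=\operatorname{Cov}(D_e(\tilde a),|\tilde a|)\ge\frac{\operatorname{Var}D_e(\tilde a)}{2M}\ge\frac{(\kappa^2-F(y)^2)_+}{2M}.$$
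Thus $F$ is nondecreasing, and $F'\ge c_0$ while $|F|\le3\kappa/4$. Since $F(0)=f_e(\lambda t)$ and $c_0\le\kappa/4$, (H2) follows.

### 3.2 Proof of Theorem 1(b)

Using the same Gumbel variables for two score vectors shows that
$$U_e^+\ge U_e\text{ for all }e\quad\Longrightarrow\quad D_e(X^+)\ge D_e(X)\text{ for all }e.\tag{8}$$
Consider the equation $U(t)=\xi(t)+\int_0^tv(X)\,ds$, whose drift is globally Lipschitz in $U$. By (8), Picard iteration preserves order. So two continuous forcing terms with $\xi_e^+\ge\xi_e$ for all $e$ produce solutions satisfying (H0).

Take $w_{i\alpha}=\alpha$, and let $\pi^\nu$ be the solution started at $U(0)+\nu w$. Here $\xi$ is constant in time, so (H1) is immediate for $\nu<\nu'$. Hence $\pi^\nu\ll\pi^{\nu'}$.

By Proposition 8, each line parallel to $w$ contains at most $d$ initial states that are not absorbed. Fubini's theorem completes the proof. ∎

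### 3.3 Proof of Theorem 1(a)

Write $w=\sigma w_0$ and $h(t)=(1+t)^\theta-1$. Let $\pi^\nu$ be the process started at $U(0)$ and driven by $W+\nu w_0h$. For Hedge, draw actions using the same Gumbel variables for all $\nu$, independently in each round.

Since $\int_0^\infty h'^2<\infty$, the Cameron–Martin theorem shows that the driving noises have equivalent laws on the whole time axis.

Fix $\nu<\nu'$, and put $\pi=\pi^\nu$ and $\pi^+=\pi^{\nu'}$. We show that $\pi\ll\pi^+$ almost surely.

*Condition (H0).* In continuous time this was shown in §3.2. In discrete time, the first actions coincide. Induction then gives $U_e^+(n)>U_e(n)$ and $a^+(n)\ge a(n)$ for $n\ge1$.

*The noise terms.* In continuous time,
$$\xi_e(t)=U_e(0)+(\sigma W(t))_e+\nu w_eh(t).$$
In discrete time, this expression is evaluated at $n=\lfloor t\rfloor$, and we add $Z_e(n)+O(1)$, where
$$Z_e(n)=\sum_{k<n}\big(D_e(a(k))-f_e(k)\big).$$
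This is a martingale with bounded increments. It vanishes for noisy fictitious play.

Gaussian maximal bounds, Azuma's inequality and the Borel–Cantelli lemma give, almost surely for large $t$,
$$|\xi_e(t)-\xi_e(s)|\le C(1+|t-s|)^{1/2}\log t\qquad(0\le s\le2t).\tag{9}$$
By (7) and (9), our processes are paths.

*Condition (H1).* Put $B=(t^p+|\lambda-1|t)^{1/2}$. Applying (9) with $s=0$ and $s=\lambda t$ gives
$$|\xi_e(t)-\xi_e(\lambda t)/\lambda|\le CB\log t.$$

For Hedge we must also bound $Z_e^+-Z_e$. Let
$$Y_k=D_e(a^+(k))-D_e(a(k))\in[0,2M],\qquad V_n=\sum_{k<n}\mathbb E[Y_k\mid\mathcal F_k],$$
where $\mathcal F_k$ is the history before round $k$. The martingale $Z_e^+(n)-Z_e(n)=\sum_{k<n}Y_k-V_n$ has predictable variance at most $2MV_n$.

Apply Freedman's inequality [12], with a union bound over the $O(n)$ possible values of $\lceil V_n\rceil$. By the Borel–Cantelli lemma, almost surely for large $n$,
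$$|Z_e^+(n)-Z_e(n)|\le C(1+V_n)^{1/2}\log n.$$
In particular, $V_n\le2\sum_{k<n}Y_k+C\log^2n$. If $e$ is contested at $(t,\lambda t)$, then
$$\sum_{k<n}Y_k\le U_e^+(t)-U_e(t)\le3t^p+|U_e(\lambda t)-U_e(t)|\le CB^2.$$
So $|Z_e^+(n)-Z_e(n)|\le CB\log t$.

In all three models, a contested $e$ therefore satisfies
$$\xi_e^+(t)-\xi_e(\lambda t)/\lambda\ge(\nu'-\nu)w_eh(t)-CB\log t.$$
By the arithmetic–geometric mean inequality,
$$CB\log t\le|\lambda-1|t^p+Ct^{p/2}\log t+C^2t^{1-p}\log^2t.$$
Since $1-p<p/2<\theta$, the last two terms are $o(h(t))$. This proves (H1), and hence $\pi\ll\pi^+$.

*Conclusion.* Let $E$ be the random set of $\nu\in[0,1]$ for which $\pi^\nu$ is not absorbed. By Proposition 8, any $d+1$ fixed distinct parameters almost surely do not all lie in $E$. Fubini's theorem gives
$$\mathbb E\big[\operatorname{Leb}(E)^{d+1}\big]=0.$$
So for some $\nu$, the path $\pi^\nu$ is almost surely absorbed. By equivalence of laws, so is $\pi^0$.

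Now (7) gives convergence. In discrete time, (7) and the conditional Borel–Cantelli lemma show that the limiting equilibrium is eventually always played. ∎

### 3.4 Proof of Theorem 2(a)

Let $x(\tau)$ solve $\dot x=\zeta-x$. After a change on a null set, we may assume $\zeta(\tau)\in BR(x(\tau))$ for all $\tau$. Put
$$t=e^\tau-1,\qquad U(t)=(1+t)v(x(\tau)),\qquad\mu(t)=\zeta_1(\tau)\otimes\zeta_2(\tau).$$
With two players $v$ is linear, so this is a path with $\xi_e\equiv D_e(x(0))$.

Obtain $x^+(0)$ from $x(0)$ by moving mass $\nu>0$ from each player's lowest action to the highest. Take any solution from each of these states.

If $D_e$ is constant, then $U_e^+=U_e=(1+t)D_e\ne0$. Such an $e$ cannot reverse the order of best replies, and it is not contested at large times.

For every other $e$, we have $\xi_e^+>\xi_e$, which gives (H1). As long as the gaps $U_e^+-U_e$ for these $e$ are positive, all best replies are ordered, so the gaps do not decrease. They therefore stay positive forever, which gives (H0).

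By §3.1 and Proposition 8, each line in this direction contains at most $d$ exceptional initial states.

Let $O$ be the open set where the best-reply profile is unique and is a strict equilibrium. A solution converges to a strict equilibrium if and only if it enters $O$. The set of all solutions is compact under locally uniform convergence, because $BR$ has closed graph and convex values. Hence the exceptional set is closed. By Fubini's theorem it is null. ∎

## 4. The counterexample: proof of Theorem 2(b)

We embed a Shapley-type cycle [23] in a monotone system, in the spirit of Smale [24]. As in Foster and Young [11], the two players move symmetrically.

For $c>11$, let a player who uses $\alpha$ against $\beta$ receive $\Pi_{\alpha\beta}$, where
$$\Pi=\begin{pmatrix}0&0&0&0\\1&-c&-2-2c&1-3c\\2&2-2c&-4c&-4-6c\\3&-6-3c&3-6c&-9c\end{pmatrix},\qquad
R=\begin{pmatrix}0&-2&1\\1&0&-2\\-2&1&0\end{pmatrix}.$$
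The actions are $0,1,2,3$. For $j,k\ge1$ we have $\Pi_{j0}=j$ and $\Pi_{jk}=j(R_{jk}-ck)$.

The successive row differences of $\Pi$ are
$$(1,-c,-2-2c,1-3c),\quad(1,2-c,2-2c,-5-3c),\quad(1,-8-c,3-2c,4-3c).$$
Each is strictly decreasing. Reversing the order of player 2's actions therefore makes the game strictly supermodular. Each column of $\Pi$ is strictly monotone, so the game is nondegenerate.

Take $c=12$, and give both players prior weights $n=(\frac12,0,0,0)$. As long as best replies are unique, the players choose the same action and share the same weights $n$. Put $n'=(n_1,n_2,n_3)$. Action $0$ has score $0$, and action $j\ge1$ has score $jy_j$, where
$$y_j=n_0+(Rn')_j-c(n_1+2n_2+3n_3).$$
The $y_j$ are nonzero and differ from one another by integers. Initially $0<\max_jy_j\le1$. There are two kinds of round.

- If $\max_jy_j<0$, the unique best reply is $0$. Playing it raises each $y_j$ by $1$.
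- If $0<\max_jy_j\le1$, only the maximizers of $y_j$ have positive score. The unique best reply is the largest of them. Playing it lowers each $y_j$ by an amount in $[c-1,3c+2]$.

By induction, no tie ever occurs, and $\max_jy_j$ stays in $[-3c-2,1]$. Every nonzero action that is played maximizes $(Rn')_j$. Since $R_{jj}=0$, the quantity $\max_j(Rn')_j$ never decreases, so it is always nonnegative.

Let $x=(x_0,x')$ be a limit point of the normalized weights. Then
$$\max_{j\ge1}(\Pi x)_j/j=0,\qquad\max_j(Rx')_j\ge0.$$
The first identity forces $x'\ne0$.

Suppose $(x,x)$ is a Nash equilibrium. Every $j$ in the support of $x'$ then has $(\Pi x)_j=0$, and so maximizes $(Rx')_j$. Hence
$$0\le x'\cdot Rx'=-(x_1x_2+x_2x_3+x_3x_1).$$
So $x'$ is supported on a single $j$. But column $j$ of $R$ contains the entry $1>R_{jj}$, so $j$ is not a maximizer. This contradiction shows that no limit point is an equilibrium.

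All scores lie in $\frac12\mathbb Z$, so each best reply wins by at least $\frac12$. Sufficiently small, independent changes to the two priors therefore leave the entire sequence of play unchanged.

Finally, through each point of the limit set of a fictitious play sequence there is a best-response solution that remains in that set [3]. Here that set is compact and contains no equilibrium. ∎

*Remark.* Priors are not essential. Take $c>11$ irrational, and let both players open with action $0$. Then $y=(1,1,1)$, and all later $y_j$ are irrational. The same argument gives non-convergence without ties.

## 5. Acyclic games: proof of Theorem 3

We show that the conditional probability of convergence is bounded below by a positive constant at all times. Lévy's zero–one law then gives the theorem. The idea of following an improvement path comes from Monderer and Sela [20].

The *leads* of a profile $a$ are the numbers $L_{i\beta}=U_{ia_i}-U_{i\beta}$, for $\beta\ne a_i$.

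**Proof of (a).** Fix a small $\delta>0$. Let $\tau$ be a stopping time and $w$ a bounded $\mathcal F_\tau$-measurable vector. On $\{\tau<\infty\}$,
$$\mathbb P\big(|U(\tau+\delta)-U(\tau)-w|\le1\mid\mathcal F_\tau\big)\ge c>0,\tag{10}$$
where $c$ depends only on the model and the bound on $w$.

To see this, use Girsanov's theorem to change the drift on $[\tau,\tau+\delta]$ to $w/\delta$. Under the new measure the event has probability at least $\frac12$, by Chebyshev's inequality. The density has bounded second moment, so the Cauchy–Schwarz inequality gives (10).

*Claim.* For each $a$ and $B\ge0$ there is $c(a,B)>0$ with the following property. At any stopping time at which all leads of $a$ are at least $-B$, the conditional probability of convergence is at least $c(a,B)$.

We use induction on the length of the longest improvement path from $a$. Choose $K_0>0$ so that, while all leads are at least $K_0$, the drift of each $L_{i\beta}$ is within $\kappa/2$ of $u_i(a)-u_i(\beta,a_{-i})$.

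Let $K$ be large. By (10), with probability bounded below, all leads exceed $K$ after time $\delta$. Restart the clock there, and let $\tau'$ be the first time a lead equals $K_0$.

By the exponential martingale inequality, with probability at least $\frac12$ the martingale parts of all leads are bounded in absolute value by $K-K_0-1+\kappa t/4$ for all $t$. On this event, up to time $\tau'$:

- every lead over a worse reply is at least $K_0+1+\kappa t/4$;
- every lead over a better reply is at most its initial value plus $K-\kappa t/4$.

If $a$ is an equilibrium, then $\tau'=\infty$ and $X(t)\to a$. Otherwise $\tau'<\infty$, and at that time $L_{i\beta}=K_0$ for some better reply $\beta$. All leads of $(\beta,a_{-i})$ are then at least $-K_0$, so the induction hypothesis applies at $\tau'$. This proves the claim.

At every time some profile has nonnegative leads. So $\min_ac(a,0)$ is the required bound.

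**Proof of (b).** From the current scores we construct one infinite sequence of play. Start with a profile $a$ of score maximizers. Before each round, as long as some player $i$ has a strictly better reply $\beta$ with $L_{i\beta}\le0$, replace $a_i$ by $\beta$. Then play $a$.

By acyclicity, at most $|A|$ profiles are used. The last is an equilibrium, since otherwise the lead over a better reply would eventually become negative.

A replacement never lowers the score of a player's current action. During a round, only leads over better replies decrease. These start positive and fall by at most $M$. Hence all leads remain at least $-M$.

While a given profile is played, each lead moves monotonically in steps of size at least $\kappa$. Therefore
$$\sum_n\sum_{i,\,\beta\ne a_i}e^{-\eta_iL_{i\beta}(n)}\le|A|\sum_i\frac{m_ie^{\eta_iM}}{1-e^{-\eta_i\kappa}}=:C_1.$$
The probability that Hedge follows this entire sequence is
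$$\prod_n\prod_i\Big(1+\sum_{\beta\ne a_i}e^{-\eta_iL_{i\beta}(n)}\Big)^{-1}\ge e^{-C_1}.$$
This bound does not depend on the starting scores. ∎

## 6. Recurrence: proof of Theorem 4

The coordinates $z_{i\alpha}=U_{i\alpha}-U_{i0}$, for $\alpha\ge1$, identify the interior of the strategy space with $\mathbb R^d$. In these coordinates the generator is
$$\mathcal L=\tfrac12\operatorname{div}(\Sigma\nabla)+F\cdot\nabla,$$
with $\Sigma$ constant and positive definite. The field $F$ is smooth and bounded, with bounded derivatives. It is divergence-free, because a player's payoff vector does not depend on that player's own scores.

We use the standard dichotomy [22]. Such a diffusion is either recurrent or tends to infinity almost surely. The second case holds exactly when compact sets have finite expected occupation time.

**Dimension $d\ge3$.** We follow Nash [21]. The semigroup $P_t$ preserves Lebesgue measure, and for $\phi\in C_c^\infty$,
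$$\frac{d}{dt}\|P_t\phi\|_2^2=-\int\nabla P_t\phi\cdot\Sigma\nabla P_t\phi.$$
Nash's inequality $\|g\|_2^{2+4/d}\le C\|\nabla g\|_2^2\|g\|_1^{4/d}$ then gives $\|P_t\|_{1\to2}\le Ct^{-d/4}$.

The adjoint semigroup has drift $-F$ and obeys the same bound. So the transition density is at most $Ct^{-d/2}$. This is integrable at infinity, and the process is transient.

**Dimension $d\le2$.** A game with no pure equilibrium must then be $2\times2$, with a strict improvement cycle. Write $F=(F_1(z_2),F_2(z_1))$. After exchanging the players if necessary, $F_1$ and $-F_2$ both increase from a negative limit to a positive limit.

For a large constant $C$, the function
$$H(z)=C+\int_0^{z_2}F_1-\int_0^{z_1}F_2$$
is comparable to $1+|z|$, has bounded gradient, and satisfies $F\cdot\nabla H=0$.

Suppose the process is transient. Take a nonzero $\phi\in C_c^\infty$ with $\phi\ge0$. Then $g=\int_0^\infty P_t\phi\,dt$ is finite, smooth and positive, and $\mathcal Lg=-\phi$.

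For large $r$, put $\chi=\min(1,(2-\log H/\log r)_+)$. Since $\operatorname{div}(\chi^2F)=0$, integration by parts gives
$$\int\frac{\chi^2\phi}{g}=\int\chi\,\nabla\chi\cdot\Sigma\nabla\log g-\frac12\int\chi^2\,\nabla\log g\cdot\Sigma\nabla\log g\le\frac12\int\nabla\chi\cdot\Sigma\nabla\chi\le\frac{C}{\log r}.$$
As $r\to\infty$, the left side tends to $\int\phi/g>0$. This contradiction proves recurrence. ∎
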